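\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\numberwithin{equation}{section}

\begin{document}

\title[Uniqueness for a clamped cavity]{Short proofs of uniqueness in inverse cavity scattering of biharmonic waves}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
This paper gives short proofs of the two uniqueness theorems of Dong and Li for a clamped cavity in an infinite thin plate at a fixed wavenumber. For far-field data, the scattered field is extended across the boundary of the cavity, and uniqueness follows from the interior estimate for $\Delta-\kappa^2$ and a compactness argument. The exponentially decaying part of the wave is never recovered. For phaseless near-field data, the modulus of the total field is continued analytically to the boundary, where it vanishes. No phase is retrieved, and only one of the three original data sets is needed. Neither proof uses Green's representations, reciprocity relations, or boundary integral operators.
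\end{abstract}

\maketitle

\section{Introduction}\label{S1}

Time-harmonic bending waves in a thin elastic plate obey the equation $\Delta^2u-\kappa^4u=0$. A wave scattered by a cavity is the sum of a propagating part, which solves the Helmholtz equation, and an exponentially decaying part, which solves the modified Helmholtz equation. The far-field pattern records only the first part, whereas the clamped boundary condition involves both. This mismatch is the main difficulty in showing that far-field data determine the cavity.

In acoustics, the standard uniqueness proof goes back to Isakov \cite{I90} and to Kirsch and Kress \cite{KK93}; see also \cite[Theorem 5.6]{CK}. A point source is moved toward a boundary point of one obstacle that lies outside the other. The first scattered field blows up and the second stays bounded, although the data force them to agree. For penetrable obstacles, Yang, Zhang, and Zhang \cite{YZZ18} reached the contradiction through a local estimate that would bound the point source in a Sobolev norm. For phaseless near-field data, uniqueness was obtained in \cite{XZZ20,ZGSL20} by superposing point sources and retrieving the phase.

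For plates, Bourgeois and Recoquillay \cite{BR20} proved uniqueness from multistatic near-field data. Dong and Li \cite[Theorems 4.5 and 4.7]{DL} gave the two theorems considered here, one for far-field patterns and one for phaseless near-field data. They derive Green's representations, mixed reciprocity relations, and symmetry relations, and then argue that the decaying parts for two cavities agree, so that the acoustic argument applies. In the arXiv version, to which we refer, this last step needs further justification: it imposes a Dirichlet condition on the union of the two boundaries, while each field is known to satisfy it only on its own boundary. Wu and Yang \cite{WY} obtained uniqueness results from reciprocity relations, working with an enlarged far-field pattern that also records the decaying part.

Two recent papers are closest to our statements. Zhu, Ge, Wu, and Sheen \cite{ZGWS} factorize the far-field operator through boundary integral operators. Their range identities give uniqueness when $\kappa$ is not a clamped transmission eigenvalue, and their monotonicity criteria characterize the cavity for every $\kappa$. Cheng and Xu \cite[Section 3]{CX} showed, for six boundary conditions, that superpositions are unnecessary when sources and receivers fill a common open set. They continue the modulus analytically to infinity, pass to plane waves, retrieve the phases of both parts, and conclude by reciprocity and the acoustic argument.

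This work keeps the moving point source of \cite{I90,KK93} and the strategy of a local Sobolev bound from \cite{YZZ18}, but needs no local boundary value problem. Its contributions are the following two proofs.
\begin{enumerate}
\item Extend the scattered field into the cavity by the negative of the incident field. The clamped condition says precisely that the extension is locally $H^2$. The operator $\Delta-\kappa^2$ annihilates the decaying part, so the data control the image of the extension under this operator. The \emph{interior} elliptic estimate then applies across the boundary and gives the far-field theorem.
\item Continue the modulus analytically, as in \cite{CX}, but toward the cavity instead of toward infinity. The total field vanishes on the boundary, and a zero has no phase to retrieve. This gives the phaseless theorem directly, without the far-field theorem.
\end{enumerate}

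Section \ref{S2} formulates the problem and lists the standard facts that we quote. Section \ref{S3} contains three lemmas, Section \ref{S4} proves the two theorems, and Section \ref{S5} concludes.

\section{Problem formulation}\label{S2}

Fix $\kappa>0$ and let $\Omega$ be the unit circle. A cavity is a bounded domain $D\subset\mathbb R^2$ with boundary $\Gamma$ of class $\mathcal C^3$, outward normal $n$, and connected exterior $E=\mathbb R^2\setminus\overline D$. Given an incident field $f$, the scattered field $u^s$ solves
\begin{equation}\label{direct}
\left\{
\begin{aligned}
&\Delta^2u^s-\kappa^4u^s=0 &&\text{in } E,\\
&u^s=-f,\quad \partial_nu^s=-\partial_nf &&\text{on } \Gamma,\\
&r^{1/2}(\partial_r-\mathrm i\kappa)w\to0\quad\text{for } w=u^s,\ \Delta u^s, &&\text{as } r=|x|\to\infty,
\end{aligned}
\right.
\end{equation}
where the limit is uniform in $\hat x=x/|x|$. As in all the works cited above, we take the well-posedness of the direct problem as known \cite{BH20}; see also \cite{BR20,WY}. Combined with the trace theorem, it reads as follows. For each $f\in H^2(D)$, problem \eqref{direct} has a unique solution that lies in $H^2(E\cap B)$ for every disk $B$, and
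\[
\|u^s\|_{H^2(E\cap B)}\le C_B\|f\|_{H^2(D)}.
\]

Define
\begin{equation}\label{ext}
Sf=\begin{cases}u^s&\text{in } E,\\ -f&\text{in } D.\end{cases}
\end{equation}
If $f$ is given on a larger set, $Sf$ means $S(f|_D)$. The two pieces in \eqref{ext} have the same trace and the same normal derivative on $\Gamma$, so $Sf\in H^2_{\rm loc}(\mathbb R^2)$. Hence, for every bounded open set $B\subset\mathbb R^2$,
\begin{equation}\label{S}
S:H^2(D)\to H^2(B)\ \text{is bounded},\qquad S:H^2(D)\to L^2(B)\ \text{is compact}.
\end{equation}
By the Sobolev embedding, $Sf$ is continuous on $\mathbb R^2$ and each of its point values is a bounded linear functional of $f$.

Write $L=\Delta-\kappa^2$. As in \cite{DL24}, we split $u^s=u^s_{\rm H}+u^s_{\rm M}$ in $E$, where
\[
u^s_{\rm H}=-\frac{1}{2\kappa^2}Lu^s,\qquad u^s_{\rm M}=\frac1{2\kappa^2}(\Delta+\kappa^2)u^s.
\]
Then $u^s_{\rm H}$ is a radiating solution of the Helmholtz equation, and $Lu^s_{\rm M}=0$. The radiation condition excludes the growing modes $I_k(\kappa r)\mathrm e^{\mathrm ik\theta}$ from the Fourier series of $u^s_{\rm M}$, which therefore decays exponentially. Thus the far-field pattern $u^\infty$, defined by
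\[
u^s(x)=|x|^{-1/2}\mathrm e^{\mathrm i\kappa|x|}\big(u^\infty(\hat x)+\mathcal O(|x|^{-1})\big),\quad |x|\to\infty,
\]
is also that of $u^s_{\rm H}$. For the plane wave $e_d(x)=\mathrm e^{\mathrm i\kappa d\cdot x}$, $d\in\Omega$, we denote it by $u^\infty(\hat x,d)$.

The fundamental solutions are
\[
G_{\rm H}(x,z)=\frac{\mathrm i}4H_0^{(1)}(\kappa|x-z|),\quad
G_{\rm M}(x,z)=\frac{\mathrm i}4H_0^{(1)}(\mathrm i\kappa|x-z|),\quad
G=\frac{G_{\rm M}-G_{\rm H}}{2\kappa^2}.
\]
Both $G_{\rm H}$ and $G_{\rm M}$ equal $-\frac1{2\pi}\log|x-z|+\mathcal O(1)$ as $|x-z|\to0$. The total field of the point source $G(\cdot,z)$ at $z\in E$ is
\begin{equation}\label{total}
v(\cdot,z)=G(\cdot,z)+S\,G(\cdot,z).
\end{equation}

We quote three further textbook facts.
\begin{enumerate}
\item[(a)] Solutions of $\Delta w\pm\kappa^2w=0$ are real analytic. Hence so are solutions of $\Delta^2w-\kappa^4w=0$, by the splitting above.
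\item[(b)] (Rellich's lemma \cite[Lemma 2.12]{CK}, together with (a).) Let $U$ be a connected open set containing the exterior of a disk. A radiating solution of the Helmholtz equation in $U$ with zero far-field pattern vanishes in $U$.
\item[(c)] (Interior estimate \cite[Theorem 9.11]{GT}.) If $B$ and $B'$ are bounded open sets with $\overline{B'}\subset B$, then
\[
\|w\|_{H^2(B')}\le C\big(\|Lw\|_{L^2(B)}+\|w\|_{L^2(B)}\big),\quad w\in H^2(B).
\]
\end{enumerate}
When two cavities are considered, a subscript $j=1,2$ marks the objects that belong to $D_j$.

\section{Point sources near the boundary}\label{S3}

The first two lemmas are standard, and we include their proofs for completeness. The first one selects a boundary point at which two cavities differ.

\begin{lemma}\label{geo}
Let $D_1\ne D_2$ and let $U$ be a connected component of $E_1\cap E_2$. After interchanging the indices if necessary, there are a point $x^*\in\partial U\cap\Gamma_1\cap E_2$ and a bounded open neighborhood $B$ of $x^*$ such that $B\cap E_1\subset U$.
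\end{lemma}

\begin{proof}
Since $E_1\neq E_2$, we may assume that $U\ne E_2$. The connected set $E_2$ then contains a point $x^*\in\partial U$. A boundary point of the component $U$ cannot lie in the open set $E_1\cap E_2$, so $x^*\in\overline{E_1}\setminus E_1=\Gamma_1$. As $\Gamma_1$ is locally a graph, $x^*$ has a bounded open neighborhood $B\subset E_2$ for which $B\cap E_1$ is connected. This connected subset of $E_1\cap E_2$ meets $U$, so it lies in $U$.
\end{proof}

The second lemma describes how a linear measurement depends on the position of the source. Put $\gamma=\mathrm e^{\mathrm i\pi/4}/\sqrt{8\pi\kappa}$.

\begin{lemma}\label{pot}
Let $\ell$ be a bounded linear functional on $H^2(D)$. Then $z\mapsto\ell(G(\cdot,z))$ is real analytic in $E$, and $z\mapsto\ell(G_{\rm H}(\cdot,z))$ is a radiating solution of the Helmholtz equation in $E$ with far-field pattern $\hat z\mapsto\gamma\,\ell(e_{-\hat z})$.
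\end{lemma}

\begin{proof}
By the Riesz theorem, $\ell(f)=\sum_{|\alpha|\le2}\int_Da_\alpha\,\partial^\alpha f\,\mathrm dy$ with $a_\alpha\in L^2(D)$. Differentiation under the integral shows that the two functions satisfy, in $E$, the same equations as their kernels. Analyticity follows from (a). The radiation condition for $G_{\rm H}(y,\cdot)$ and the expansion
\[
G_{\rm H}(y,z)=\gamma|z|^{-1/2}\mathrm e^{\mathrm i\kappa|z|}\big(e_{-\hat z}(y)+\mathcal O(|z|^{-1})\big),\quad |z|\to\infty,
\]
hold uniformly for $y\in D$, also after differentiation in $y$. Applying $\ell$ gives the remaining assertions.
\end{proof}

The next lemma is the key step. It shows that the Helmholtz part by itself blows up when the source approaches the boundary.

\begin{lemma}\label{blow}
Let $B$ be a bounded open neighborhood of $x^*\in\Gamma$, let $z_m\in E$ converge to $x^*$, and put $f_m=G_{\rm H}(\cdot,z_m)$. Then the sequence $LSf_m$ is unbounded in $L^2(B\cap E)$.
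\end{lemma}

\begin{proof}
Suppose that it is bounded. In $D$ we have $LSf_m=-Lf_m=2\kappa^2f_m$, and $f_m$ is bounded in $L^2(D)$ because the logarithm is locally square integrable. Since $Sf_m\in H^2(B)$, the distribution $LSf_m$ has no part concentrated on $\Gamma$. It is therefore bounded in $L^2(B)$.

Take a disk $B'$ centered at $x^*$ with $\overline{B'}\subset B$. The sequence $f_m$ is bounded in $H^2(D\setminus\overline{B'})$, and $f_m=-Sf_m$ in $D\cap B'$. Hence (c) gives
\begin{equation}\label{key}
N_m:=\|f_m\|_{H^2(D)}\le\|Sf_m\|_{H^2(B')}+\|f_m\|_{H^2(D\setminus\overline{B'})}\le C\big(1+\|Sf_m\|_{L^2(B)}\big),
\end{equation}
with $C$ independent of $m$.

Since $H^2(D)$ embeds in $\mathcal C(\overline D)$ and $|f_m(x^*)|\to\infty$, we have $N_m\to\infty$. The functions $g_m=f_m/N_m$ have norm one in $H^2(D)$ and tend to zero in $L^2(D)$, so they tend to zero weakly in $H^2(D)$. By the compactness in \eqref{S}, $Sg_m\to0$ in $L^2(B)$. Dividing \eqref{key} by $N_m$ yields
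\[
1\le C\big(N_m^{-1}+\|Sg_m\|_{L^2(B)}\big)\to0,
\]
a contradiction.
\end{proof}

\section{Uniqueness}\label{S4}

We begin with far-field data. The following statement is \cite[Theorem 4.5]{DL}.

\begin{theorem}\label{far}
Let $D_1$ and $D_2$ be two clamped cavities such that, for one $\kappa>0$,
\[
u_1^\infty(\hat x,d)=u_2^\infty(\hat x,d),\quad\forall\,\hat x,d\in\Omega.
\]
Then $D_1=D_2$.
\end{theorem}

\begin{proof}
Let $U$ be the unbounded component of $E_1\cap E_2$. In $U$, the function $LS_je_d$ is a radiating solution of the Helmholtz equation with far-field pattern $-2\kappa^2u_j^\infty(\cdot,d)$. By (b), $LS_1e_d=LS_2e_d$ in $U$ for all $d\in\Omega$.

We pass to point sources by the usual duality argument. Fix $\varphi\in\mathcal C_0^\infty(U)$ and set $\ell_j(f)=\int_U\varphi\,LS_jf\,\mathrm dx$. By \eqref{S}, $\ell_j$ is bounded on $H^2(D_j)$, and we have just seen that $\ell_1(e_d)=\ell_2(e_d)$ for all $d$. By Lemma \ref{pot}, the functions $z\mapsto\ell_j(G_{\rm H}(\cdot,z))$, $j=1,2$, are radiating solutions with the same far-field pattern. They agree in $U$ by (b). As $\varphi$ is arbitrary,
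\begin{equation}\label{same}
LS_1G_{\rm H}(\cdot,z)=LS_2G_{\rm H}(\cdot,z)\quad\text{in }U,\quad\forall\,z\in U.
\end{equation}

Suppose that $D_1\ne D_2$, and take $x^*$ and $B$ from Lemma \ref{geo}. Choose $z_m\in U$ with $z_m\to x^*$ and put $f_m=G_{\rm H}(\cdot,z_m)$. Since $x^*\in E_2$, the sequence $f_m$ is bounded in $H^2(D_2)$, so $LS_2f_m$ is bounded in $L^2(B)$ by \eqref{S}. By \eqref{same} and the inclusion $B\cap E_1\subset U$, the sequence $LS_1f_m$ is bounded in $L^2(B\cap E_1)$. This contradicts Lemma \ref{blow}.
\end{proof}

We turn to phaseless near-field data. In \cite[Theorem 4.7]{DL}, the sets $\Xi$ and $\Lambda$ below are disjoint, and it is assumed in addition to \eqref{mod} that $|v_j(x,z_0)|$ and $|v_j(x,z_0)+v_j(x,z)|$ do not depend on $j$, for a reference source $z_0$. The next theorem therefore contains that result. The case $\Xi=\Lambda$ was treated in \cite{CX}.

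\begin{theorem}\label{phaseless}
Let $D_1$ and $D_2$ be two clamped cavities, and let $\Xi$ and $\Lambda$ be nonempty open sets disjoint from $D_1\cup D_2$. Suppose that, for one $\kappa>0$,
\begin{equation}\label{mod}
|v_1(x,z)|=|v_2(x,z)|,\quad\forall\,(x,z)\in\Xi\times\Lambda,\ x\ne z.
\end{equation}
Then $D_1=D_2$.
\end{theorem}

\begin{proof}
Being open, $\Xi$ and $\Lambda$ lie in $E_1\cap E_2$. Let $U$ be a component of $E_1\cap E_2$ that meets $\Xi$. Suppose that $D_1\neq D_2$, and take $x^*\in\partial U\cap\Gamma_1\cap E_2$ from Lemma \ref{geo}.

Fix $z\in\Lambda$; note that $z\neq x^*$. The function $|v_1(\cdot,z)|^2-|v_2(\cdot,z)|^2$ is real analytic in the connected set $U\setminus\{z\}$. By \eqref{mod} it vanishes on a nonempty open subset, hence on all of $U\setminus\{z\}$. By \eqref{total}, both total fields are continuous at $x^*$, and $v_1(x^*,z)=0$ because $x^*\in\Gamma_1$. Letting $x\to x^*$ within $U$, we obtain
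\begin{equation}\label{zero}
v_2(x^*,z)=0,\quad\forall\,z\in\Lambda.
\end{equation}

Now write $v_2(x^*,z)=G(x^*,z)+g(z)$, where $g(z)=\big(S_2G(\cdot,z)\big)(x^*)$. Lemma \ref{pot}, applied to $\ell(f)=(S_2f)(x^*)$, shows that $g$ is real analytic in $E_2$. Since $E_2\setminus\{x^*\}$ is connected, \eqref{zero} gives $G(x^*,\cdot)=-g$ throughout this set. Taking the Laplacian, we find
\[
\tfrac12\big(G_{\rm H}(x^*,z)+G_{\rm M}(x^*,z)\big)=-\Delta g(z),\quad z\in E_2\setminus\{x^*\}.
\]
As $z\to x^*$, the left-hand side grows like $-\frac1{2\pi}\log|z-x^*|$, while the right-hand side stays bounded because $x^*\in E_2$. This contradiction proves that $D_1=D_2$.
\end{proof}

The last step rests on the failure of $G$ to be smooth at its pole, which is also exploited in \cite{BR20,DL}.

\section{Conclusion}\label{S5}

We have proved that, at any fixed wavenumber, a clamped cavity is determined by its far-field patterns, and also by the modulus of the total fields of single point sources on two open sets. Beyond the well-posedness of the direct problem, the proofs use only Rellich's lemma, analyticity, Sobolev embeddings, and the interior estimate for $\Delta-\kappa^2$.

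Both proofs carry over to three dimensions wherever the direct problem is well posed. There $|x|^{-1}$ is still locally square integrable and unbounded, and $H^2$ functions are still continuous. The proof of Theorem \ref{far} does depend on the clamped condition, which is what makes the extension \eqref{ext} locally $H^2$. It does not cover the free plate.

\end{document}
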